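# A lexicographic proof of the Ludvík–Spurný transfer theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludvík and Spurný proved that the descriptive class of a strongly affine function is controlled by its restriction to the extreme points, or to their closure. We give a short proof of all three of their transfer theorems, without separability assumptions. It rests on one elementary selection: among the measures representing a point, take one that lexicographically maximizes a sequence of ordinal-valued upper semicontinuous functions. Only textbook Choquet theory and topology are used. Their theorem on $L_1$-preduals follows as a corollary.

## 1. Statement and background

All spaces are Tychonoff, and $\alpha,\beta$ denote countable ordinals. For a family $\mathcal F$ of functions, put $\mathcal F^{(0)}=\mathcal F$. For $\beta>0$, let $\mathcal F^{(\beta)}$ consist of the pointwise limits of sequences from $\bigcup_{\gamma<\beta}\mathcal F^{(\gamma)}$. The Baire classes on a space $Z$ are $\mathcal C_\alpha(Z)=\mathcal C(Z)^{(\alpha)}$.

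A set $H\subset Z$ is *resolvable* if every nonempty subset of $Z$ has a nonempty relatively open subset that is contained in $H$ or disjoint from $H$. A function belongs to $\mathrm{Hf}_1(Z)$ if the preimage of every open set is a countable union of resolvable sets. The class $\mathrm{Bof}_1(Z)$ is defined in the same way from the algebra $\mathrm{Bos}(Z)$ generated by the open sets. Higher classes arise by pointwise limits, so that
$$\Phi_{1+\beta}(Z)=\Phi_1(Z)^{(\beta)}\qquad(\Phi=\mathcal C,\ \mathrm{Bof},\ \mathrm{Hf}).$$
Recall that $1+\alpha=\alpha+1$ for finite $\alpha$, and $1+\alpha=\alpha$ otherwise.

Throughout, $X$ is a compact convex subset of a locally convex space and $D=\operatorname{ext}X$. For compact $L\subset X$, let $P(L)$ be the weak\* compact set of Radon probability measures on $L$. Let $r:P(X)\to X$ be the barycenter map, which is continuous and onto. A bounded function $f$ on $X$ is *strongly affine* if it is universally measurable and $\mu(f)=f(r\mu)$ for all $\mu\in P(X)$.

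**Theorem A** (Ludvík–Spurný). *Let $f:X\to\mathbb C$ be strongly affine.*

(i) *Let $\Phi_\alpha$ be $\mathrm{Hf}_\alpha$ or $\mathrm{Bof}_\alpha$ with $\alpha\ge1$, or $\mathcal C_\alpha$ with $\alpha\ge0$. Then $f|_{\overline D}\in\Phi_\alpha(\overline D)$ if and only if $f\in\Phi_\alpha(X)$.*

(ii) *If $D$ is Lindelöf, $\alpha\geq 0$ and $f|_D\in\mathcal C_\alpha(D)$, then $f\in\mathcal C_{1+\alpha}(X)$.*

(iii) *If $D$ is Lindelöf and resolvable, $\alpha\ge1$ and $f|_D\in\mathcal C_\alpha(D)$, then $f\in\mathcal C_\alpha(X)$.*

Taking $X=(B_{E^*},w^*)$ and $f\in E^{**}$, for a real or complex Banach space $E$, gives Theorems 1.1, 1.2 and 1.3 of [LS1]. Theorem 1.4 of [LS1] is deduced in Section 7.

### Previous work

Saint Raymond [SR] obtained the metrizable Baire case of (i), and (ii) extends work of Jellett [J]. Theorem A is proved in [LS1]. Vector-valued extensions of the results of [LS1] appear in [KS2] and [LS2]. I know of no simpler proof of Theorem A than that of [LS1], though I have seen only the abstract of [LS2]. The proof in [LS1] uses the following tools.

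- **Part (i):** a transfinite fragmentability argument based on [Ko], and the theorems on descent of descriptive classes under perfect maps [HS].
- **Part (ii):** separation of $K$-analytic sets, an affine metrizable reduction, Kuratowski's extension theorem, Talagrand's selection theorem [Ta], and lifting of maximal measures.
- **Part (iii):** a separation theorem for Lindelöf sets [KS1], the selection lemma of [HS], an extension theorem for Baire functions, a transfinite Baire category exhaustion, and the comparison of hierarchies in [Sp].

### What is new

The proof below invokes none of these results, and no lemma of [LS1]. Three observations replace them.

1. A lexicographic selection can be forced to take values in measures on the boundary, provided the quantities being maximized increase when mass is swept to the boundary. One short lemma therefore serves all three parts.
2. The measure of a resolvable set can be read off from countably many ordinal-valued quantiles. This proves (i) for $\mathrm{Hf}$ and $\mathrm{Bof}$ with $\overline D$ replaced by *any* $F_\sigma$ set containing $D$ (Proposition 2). Part (iii) reduces to this stronger statement.
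3. A direct compactness argument shows that, in the Baire cases, $f$ depends on countably many coordinates. There is no need to prove first that $f$ is a Baire function.

Several underlying ideas are older. Selections adapted to countably many sets come from [SR, HS]. Successive maximization of convex functions is classical in the selection of representing measures [R]. Lemma 3 is essentially Jellett's. Lemma 6 belongs to Telgársky's circle of ideas on Lindelöf $C$-scattered spaces [Te]. Everything needed from these sources is proved here.

## 2. Standard facts and reductions

Besides the Hahn–Banach theorem and Milman's converse to the Krein–Milman theorem, we use three standard facts.

**(S1)** For closed $C\subset X$, the function $\mu\mapsto\mu(C)$ is upper semicontinuous on $P(X)$. Also, $\mu(\bigcap C_i)=\inf\mu(C_i)$ for every decreasing net of closed sets.

**(S2)** (Choquet–Bishop–de Leeuw; [A, §I.4], [LMNS, Theorems 3.65 and 3.79].) Write $\mu\prec\nu$ if $\mu(k)\le\nu(k)$ for all continuous convex $k$. Then $\mu$ and $\nu$ agree on continuous affine functions. Every positive Radon measure on $X$ is dominated by a maximal one. Maximal measures are carried by every $F_\sigma$ set containing $D$.

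**(S3)** (Lebesgue–Hausdorff; see [Ke, §24].) We have $\mathcal C_1(Z)\subset\mathrm{Bof}_1(Z)$, with equality for metrizable $Z$. Hence the same holds at every level $\alpha\geq 1$.

By taking real and imaginary parts and rescaling, **we assume until Section 7 that $f$ is strongly affine and $0\le f\le1$.**

Suppose that $Z\subset X$ and $f|_Z\in\mathcal F^{(\beta)}$, where $\mathcal F$ is $\mathcal C(Z)$, $\mathrm{Bof}_1(Z)$ or $\mathrm{Hf}_1(Z)$. Only countably many members of $\mathcal F$ are needed to produce $f|_Z$, and truncation commutes with pointwise limits. So $f|_Z\in\mathcal G^{(\beta)}$ for a countable family $\mathcal G\subset\mathcal F$ of $[0,1]$-valued functions that is closed under $g\mapsto1-g$. We call $\mathcal G$ a *generating family*.

## 3. The selection lemma

A *rank* on a space $Z$ is a map $\rho$ into a well-ordered set such that every set $\{\rho\ge w\}$ is closed. By the well-ordering, every set $\{\rho>w\}$ is then closed too. A rank is *finite* if it takes finitely many values. Ranks have three elementary properties.

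**(R1)** *A rank attains its maximum on each nonempty compact set.* This is the finite intersection property.

**(R2)** *A finite tuple of ranks, ordered lexicographically, is a rank.* Indeed,
$$\{(\rho,\sigma)\ge(v,w)\}=\{\rho>v\}\cup\big(\{\rho\ge v\}\cap\{\sigma\ge w\}\big).$$

**(R3)** *A set is resolvable if and only if it is a union of level sets of a rank. It lies in $\mathrm{Bos}(Z)$ if and only if it is a union of level sets of a finite rank.*

The first statement is Hausdorff's description of resolvable sets. On any nonempty set, the points where a rank is least form a relatively open subset, which proves "if". Conversely, let $H$ be resolvable and put $C_0=Z$. Obtain $C_{\gamma+1}$ by removing from $C_\gamma$ a nonempty relatively open set contained in $H$ or disjoint from $H$. Take intersections at limit ordinals, and continue until nothing is left. Then put $\rho=\gamma$ on $C_\gamma\setminus C_{\gamma+1}$. For the second statement, note that level sets are differences of closed sets, and apply (R2) to indicators of closed sets.

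For the rest of this section and the next, let $\varphi:X\to Y$ be a continuous map onto a compact space. Later $\varphi$ will be either the identity or a map onto a metrizable space.

**Lemma 1.** *Let $\rho_1,\rho_2,\dots$ be ranks on $P(X)$, and let $\tau$ be the topology on $P(X)$ generated by their level sets. Let $N\subset P(X)$ satisfy:*

> $(*)$ *for every $\mu\in P(X)$ there is $\mu'\in N$ with $r\mu'=r\mu$ and $\rho_n(\mu')\ge\rho_n(\mu)$ for all $n$.*

*Then one can choose $\mu_y\in N$ with $\varphi(r\mu_y)=y$, for $y\in Y$, so that $y\mapsto v(\mu_y)$ belongs to $\mathrm{Hf}_1(Y)$ for every $\tau$-continuous $v:N\to\mathbb R$. If all the ranks are finite, these functions belong to $\mathrm{Bof}_1(Y)$.*

*Proof.* Put $\pi=\varphi\circ r$ and $R_n=(\rho_1,\dots,\rho_n)$. For each $n$, the maximizers of the rank $R_n$ on $\pi^{-1}(y)$ form a nonempty compact set, and these sets decrease with $n$. Take $\mu$ in their intersection and put $\mu_y=\mu'$. By $(*)$, the measure $\mu_y$ also maximizes every $R_n$ on $\pi^{-1}(y)$. Hence
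$$\{y:R_n(\mu_y)\ge w\}=\pi(\{R_n\ge w\})$$
is closed. Thus $y\mapsto R_n(\mu_y)$ is a rank on $Y$, and it is finite if the $\rho_i$ are.

Every $\tau$-open set has the form $\bigcup_nO_n$, where $O_n$ is a union of level sets of $R_n$. By (R3), each set $\{y:\mu_y\in O_n\}$ is resolvable, and it lies in $\mathrm{Bos}(Y)$ if the ranks are finite. ∎

## 4. Two choices of ranks

In this section we assume that $f=h\circ\varphi$ for some function $h$ on $Y$. By strong affinity, any selection given by Lemma 1 satisfies
$$h(y)=f(r\mu_y)=\mu_y(f).\tag{1}$$

### Quantiles

**Proposition 2.** *Let $F\supset D$ be an $F_\sigma$ subset of $X$, let $\Phi$ be $\mathrm{Hf}$ or $\mathrm{Bof}$, and let $\alpha\ge1$. If $f|_F\in\Phi_\alpha(F)$, then $h\in\Phi_\alpha(Y)$.*

*Proof.* Write $\alpha=1+\beta$, and take a generating family $\mathcal G\subset\Phi_1(F)$ with $f|_F\in\mathcal G^{(\beta)}$. Write $F$ as an increasing union of compact sets $F_m$.

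For $g\in\mathcal G$ and rational $c$, the set $\{g>c\}$ is an increasing union of sets $H_{g,c,m}\subset F_m$ that are resolvable in $F_m$ (in the $\mathrm{Bof}$ case, that lie in $\mathrm{Bos}(F_m)$). Let $H=H_{g,c,m}$ be one of these countably many sets. Apply (R3) in $F_m$, and extend the rank by a new least value outside $F_m$. This gives an ordinal-valued rank $\rho$ on $X$, finite in the $\mathrm{Bof}$ case, and a set $I$ of ordinals with
$$H=\{\rho\in I\},\qquad\{\rho>0\}\subset F.$$

For $0<t\le1$ and $\mu\in P(X)$ define the quantile
$$q_t(\mu)=\max\{\gamma:\mu(\rho\ge\gamma)\ge t\}.$$
By (S1), the maximum exists and $\{q_t\ge\gamma\}=\{\mu:\mu(\rho\ge\gamma)\ge t\}$ is closed. So $q_t$ is a rank. Moreover,
$$q_t(\mu)=\gamma\iff t\in J_\gamma(\mu):=\big(\mu(\rho>\gamma),\ \mu(\rho\ge\gamma)\big].$$
In particular, $q_t$ takes values in the range of $\rho$. The nonempty intervals $J_\gamma(\mu)$ partition $(0,1]$ and have positive lengths $\mu(\rho=\gamma)$. Therefore countably many level sets of $\rho$ carry $\mu$, the set $H$ is $\mu$-measurable, and
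$$\mu(H)=\sum_{\gamma\in I}|J_\gamma(\mu)|.\tag{2}$$

We apply Lemma 1 with $N=\{\mu:\mu(F)=1\}$ and the ranks $q_t$, for all rational $t$ and all the sets $H$. To check $(*)$, put $\mu'=\mu|_F+\lambda$, where $\lambda\succ\mu|_{X\setminus F}$ is maximal. By (S2), $\mu'\in N$ and $r\mu'=r\mu$. No quantile decreases, because $\{\rho\ge\gamma\}\subset F$ for $\gamma>0$.

Each function $\mu\mapsto|J_\gamma(\mu)|$ is $\tau$-lower semicontinuous. Indeed, if $|J_\gamma(\mu)|>b\ge0$, choose rationals $s,t\in J_\gamma(\mu)$ with $t-s>b$. Then $|J_\gamma|>b$ on the $\tau$-neighbourhood $\{q_s=q_t=\gamma\}$ of $\mu$. By (2), the function $\mu\mapsto\mu(H)$ is $\tau$-lower semicontinuous. Hence, for $g\in\mathcal G$, so is
$$\mu\mapsto\mu(g)=\sup_{n,m}\ \frac1n\sum_{j=1}^n\mu(H_{g,j/n,m})\qquad(\mu\in N).$$
The same applies to $1-g$, so this function is $\tau$-continuous on $N$.

By Lemma 1, $y\mapsto\mu_y(g)$ lies in $\Phi_1(Y)$ for every $g\in\mathcal G$. Dominated convergence and (1) give $h\in\Phi_1(Y)^{(\beta)}=\Phi_\alpha(Y)$. ∎

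### Integrals of convex functions

**Lemma 3.** *If $D$ is Lindelöf and $g:D\to[0,1]$ is continuous, there are continuous convex functions $k_{g,1}\le k_{g,2}\le\cdots$ on $X$ that converge to $g$ on $D$.*

*Proof.* Let $Q\subset X\times[0,1]$ be the closed convex hull of the graph of $g$, and let $x\in D$. The part of $Q$ above $x$ is a segment and a face of $Q$. By Milman's theorem its endpoints lie in the closure of the graph, so by continuity both equal $(x,g(x))$. Separating $(x,g(x)-1/m)$ from $Q$ now gives a continuous affine function $a$ with $a\le g$ on $D$ and $a(x)>g(x)-1/m$.

For each $m$, countably many of the resulting open sets $\{z\in D:a(z)>g(z)-1/m\}$ cover $D$. Thus $g=\sup_na_n$ on $D$ for a sequence of continuous affine functions. Put $k_{g,n}=\max(a_1,\dots,a_n)$. ∎

Suppose that $D$ is Lindelöf and $\mu\in P(X)$ is maximal. If $C\subset X\setminus D$ is compact, then $D$ is covered by countably many open sets whose closures miss $C$, so $\mu(C)=0$ by (S2). By inner regularity, every measurable set disjoint from $D$ is null. Consequently $\mu_D(A\cap D)=\mu(A)$ defines a probability measure on the traces on $D$ of the $\mu$-measurable sets. It satisfies $\mu_D(u|_D)=\mu(u)$ for bounded $\mu$-measurable $u$. In particular, for $g$ as in Lemma 3,
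$$\mu_D(f|_D)=\mu(f),\qquad \mu_D(g)=\sup_n\mu(k_{g,n}).\tag{3}$$

**Proposition 4.** *If $D$ is Lindelöf and $f|_D\in\mathcal C_\alpha(D)$, then $h\in\mathrm{Bof}_{1+\alpha}(Y)$.*

*Proof.* Take a generating family $\mathcal G\subset\mathcal C(D)$ with $f|_D\in\mathcal G^{(\alpha)}$, and put $\mathcal K=\{k_{g,n}:g\in\mathcal G,\ n\in\mathbb N\}$. Apply Lemma 1 to the set $N$ of maximal probability measures and the finite ranks
$$\mu\mapsto\lfloor m\,\mu(k)\rfloor\qquad(k\in\mathcal K,\ m\in\mathbb N).\tag{4}$$
Condition $(*)$ holds with any maximal $\mu'\succ\mu$.

Each function $\mu\mapsto\mu(k)$, $k\in\mathcal K$, is $\tau$-continuous. By (3), $\mu\mapsto\mu_D(g)$ is $\tau$-lower semicontinuous on $N$ for $g\in\mathcal G$. Since $1-g\in\mathcal G$, it is $\tau$-continuous. So $y\mapsto(\mu_y)_D(g)$ lies in $\mathrm{Bof}_1(Y)$. Dominated convergence, (1) and (3) give $h\in\mathrm{Bof}_1(Y)^{(\alpha)}=\mathrm{Bof}_{1+\alpha}(Y)$. ∎

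## 5. Metrizable quotients

By (S3), Propositions 2 and 4 yield Baire classes as soon as $Y$ is metrizable. The next lemma provides such a $Y$.

**Lemma 5.** *Let $L\subset X$ be compact and let $\mathcal K\subset\mathcal C(L)$ be countable. Suppose that every $x\in X$ is the barycenter of some $\mu\in P(L)$ such that*
$$\nu\in P(L),\quad \nu(k)=\mu(k)\ \text{ for all }k\in\mathcal K\quad\Longrightarrow\quad\nu(f)=\mu(f).\tag{5}$$
*Then $f=h\circ\varphi$ for some continuous map $\varphi$ of $X$ onto a compact metrizable space $Y$ and some function $h$ on $Y$.*

*Proof.* Put $\Psi\mu=(\mu(k))_{k\in\mathcal K}$. For $A\subset\mathcal C(X)$, consider the compact set
$$S_A=\{(\Psi\mu,\Psi\nu):\ \mu,\nu\in P(L),\ \ a(r\mu)=a(r\nu)\text{ for all }a\in A\}.$$
By compactness of $P(L)^2$, we have $S_{\mathcal C(X)}=\bigcap_{A\text{ finite}}S_A$. Since $\mathbb R^{\mathcal K}\times\mathbb R^{\mathcal K}$ is second countable, countably many of these closed sets already have this intersection. Thus $S_A=S_{\mathcal C(X)}$ for some countable $A$. Put $\varphi(x)=(a(x))_{a\in A}$ and $Y=\varphi(X)$.

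Suppose that $\varphi(x_1)=\varphi(x_2)$, and choose $\mu_i$ for $x_i$ as in the hypothesis. Then $(\Psi\mu_1,\Psi\mu_2)\in S_A=S_{\mathcal C(X)}$. So there are $\nu_1,\nu_2\in P(L)$ with $\Psi\nu_i=\Psi\mu_i$ and $r\nu_1=r\nu_2$. By (5) and strong affinity,
$$f(x_1)=\nu_1(f)=\nu_2(f)=f(x_2).$$
Hence $f$ is constant on the fibres of $\varphi$. ∎

Resolvability of $D$ enters only through the following topological fact.

**Lemma 6.** *If $D$ is Lindelöf and resolvable, and $\varphi$ is a continuous map of $X$ into a metrizable space, then $\varphi(D)$ is $\sigma$-compact.*

*Proof.* Call $A\subset X$ *small* if $\varphi(A\cap D)$ lies in a $\sigma$-compact subset of $\varphi(D)$. Let $W$ be the union of all small open sets. Countable unions of small sets are small, so every Lindelöf subset of $W$ is small. It therefore suffices to show that $D\subset W$.

Otherwise $C=\overline{D\setminus W}$ is nonempty and disjoint from $W$. Since $D$ is resolvable and $D\cap C$ is dense in $C$, the set $D$ contains a nonempty relatively open subset of $C$. By regularity, there is an open set $V$ meeting $C$ with $L:=\overline V\cap C\subset D$.

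The set $Q=\varphi^{-1}(\varphi(L))$ is small, because $L$ is compact, and it is a $G_\delta$ set. Hence $(\overline V\cap D)\setminus Q$ is an $F_\sigma$ subset of $D$, and so is Lindelöf. It lies in $W$, because $(\overline V\cap D)\setminus W\subset L\subset Q$. So it too is small. Thus $V$ is small and $V\subset W$, contradicting $V\cap C\ne\emptyset$. ∎

## 6. Proof of Theorem A

**Part (i).** All the classes are preserved by restriction, which proves "if". For "only if", the cases $\mathrm{Hf}_\alpha$ and $\mathrm{Bof}_\alpha$ are Proposition 2 with $F=\overline D$ and $\varphi=\mathrm{id}$.

Now let $f|_{\overline D}\in\mathcal C_\alpha(\overline D)$. By (S2), $r$ maps $P(\overline D)$ onto $X$, and by compactness this is a quotient map. If $\alpha=0$, then $f(r\mu)=\mu(f)$ is continuous on $P(\overline D)$, so $f$ is continuous.

If $\alpha\ge1$, apply Lemma 5 with $L=\overline D$ and with $\mathcal K\subset\mathcal C(\overline D)$ a generating family. Condition (5) holds for every $\mu\in P(\overline D)$ by dominated convergence. So $f=h\circ\varphi$ with $Y$ metrizable. Proposition 2 and (S3) give $h\in\mathrm{Bof}_\alpha(Y)=\mathcal C_\alpha(Y)$, and hence $f\in\mathcal C_\alpha(X)$.

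**Part (ii).** Take $\mathcal G$ and $\mathcal K$ as in the proof of Proposition 4. We check (5) for $L=X$ and any maximal $\mu\in P(X)$. Let $\nu$ agree with $\mu$ on $\mathcal K$, and take a maximal $\lambda\succ\nu$. Then $\lambda(k)\ge\mu(k)$ for $k\in\mathcal K$, so (3) gives $\lambda_D(g)\ge\mu_D(g)$ for $g\in\mathcal G$. Applying this to $1-g$ gives equality. By dominated convergence and (3), $\lambda(f)=\mu(f)$. Since $r\lambda=r\nu$, we also have $\lambda(f)=\nu(f)$. This proves (5).

By Lemma 5, $f=h\circ\varphi$ with $Y$ metrizable. Proposition 4 and (S3) give $h\in\mathcal C_{1+\alpha}(Y)$, and hence $f\in\mathcal C_{1+\alpha}(X)$.

**Part (iii).** Continue with the notation of (ii), and add the members of $\mathcal K$ to $\varphi$ as further coordinates. We still have $f=h\circ\varphi$ with $Y$ metrizable. By Lemma 6, $F=\varphi^{-1}(\varphi(D))$ is an $F_\sigma$ set containing $D$.

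Choose any map $e:F\to D$ with $\varphi\circ e=\varphi|_F$. For $g\in\mathcal G$ and $x\in F$,
$$g(e(x))=\sup_nk_{g,n}(e(x))=\sup_nk_{g,n}(x).$$
So $g\circ e$ is lower semicontinuous. The same applies to $1-g$, so $g\circ e$ is continuous. Therefore $f|_F=(f|_D)\circ e\in\mathcal C_\alpha(F)$. Proposition 2 and (S3) give $h\in\mathcal C_\alpha(Y)$, and hence $f\in\mathcal C_\alpha(X)$. ∎

## 7. The application to $L_1$-preduals

Let $\mathfrak A(X)$ be the space of continuous real affine functions on $X$, and put $\mathfrak A_\alpha(X)=\mathfrak A(X)^{(\alpha)}$.

**Theorem B** ([LS1, Theorem 1.4]). *Let $E$ be a real $L_1$-predual and $X=B_{E^*}$. Let $f\in E^{**}$ be strongly affine with $f\in\mathcal C_\alpha(X)$, where $\alpha\ge2$. Then $f\in\mathfrak A_{1+\alpha}(X)$. If $D$ is Lindelöf and resolvable, then $f\in\mathfrak A_\alpha(X)$.*

The proof in [LS1] uses Lusky's complementation theorem and quotes the corresponding results for simplices. We work directly with odd parts of maximal measures, as in [KS2]. We use three classical facts, none of which was needed for Theorem A.

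**(L1)** (Lazar [Laz].) On the dual ball of a real $L_1$-predual, maximal probability measures with the same barycenter agree on odd bounded Borel functions.

**(L2)** ([Lac, Chapter 7].) Every separable subspace of an $L_1$-predual lies in a separable closed subspace that is an $L_1$-predual.

**(L3)** An affine function in $\mathrm{Bof}_1(X)$ is strongly affine (Choquet; [LMNS, Theorem 4.21] with [Ko, Theorem 2.3]). An affine function in $\mathcal C_1(X)$ lies in $\mathfrak A_1(X)$ (Mokobodzki; [LMNS, Theorem 4.24]).

*Proof of Theorem B.* For a bounded Baire function $g$ on $X$, put
$$g^\circ(x)=\tfrac12\big(g(x)-g(-x)\big),\qquad Tg(x)=\mu(g^\circ),$$
where $\mu$ is any maximal probability measure with barycenter $x$. This is well defined by (L1). The function $Tg$ is affine, because convex combinations of maximal measures are maximal [A, §I.4]. The operator $T$ preserves bounded pointwise limits of sequences. Also $Tg=g^\circ$ on $D$, and $Tf=f$.

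If $g$ is continuous, then by the Stone–Weierstrass theorem $g^\circ$ lies in the closed linear span of a countable family $\mathcal K$ of continuous convex functions. So $\mu\mapsto\mu(g^\circ)$ is $\tau$-continuous for the ranks (4). Lemma 1, with $\varphi=\mathrm{id}$ and $N$ the maximal measures, gives $Tg\in\mathrm{Bof}_1(X)$. By (L3) and dominated convergence, $Tg$ is strongly affine for every bounded Baire function $g$.

Suppose that $D$ is Lindelöf. By Theorem A(ii) and (L3), $T$ maps $\mathcal C(X)$ into $\mathfrak A_1(X)$. Taking bounded pointwise limits gives $f=Tf\in\mathfrak A_{1+\alpha}(X)$. If $D$ is also resolvable, Theorem A(iii) and (L3) show that $T$ maps bounded members of $\mathcal C_1(X)$ into $\mathfrak A_1(X)$. In that case $f=Tf\in\mathfrak A_\alpha(X)$.

It remains to prove the first assertion for general $E$. The function $f$ is generated by countably many continuous functions. By the Stone–Weierstrass theorem, each of these depends on only countably many vectors of $E$. By (L2), there is therefore a separable $L_1$-predual $E_0\subset E$ such that $f=h\circ\varphi$, where $\varphi:X\to X_0=B_{E_0^*}$ is the restriction map and $h\in\mathcal C_\alpha(X_0)$.

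The function $h$ is odd. It is also strongly affine: every $\nu\in P(X_0)$ is the image of some $\mu\in P(X)$, and then $\nu(h)=\mu(f)=f(r\mu)=h(r\nu)$. Since $X_0$ is metrizable, its extreme points form a Lindelöf set. The case already proved gives $h\in\mathfrak A_{1+\alpha}(X_0)$, and so $f\in\mathfrak A_{1+\alpha}(X)$. ∎
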